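\documentclass[letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Gr}{\mathfrak{G}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\bl}{\mathsf{bl}}
\newcommand{\mk}{\mathsf{mk}}
\newcommand{\St}{\mathscr{S}}
\newcommand{\QSt}{\mathscr{Q}}
\newcommand{\sa}[1]{\mathfrak{sa}(#1)}
\newcommand{\dom}[1]{\operatorname{dom}(#1)}
\newcommand{\domsa}[1]{\operatorname{dom}_{\mathsf{sa}}(#1)}
\newcommand{\qdiam}{\operatorname{qdiam}}
\newcommand{\Eth}{\textup{\DH}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
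\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\title[The coincidence property of the quantum metametrics]{A Short Proof of the Coincidence Property for the Quantum Gromov-Hausdorff Metametrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L89, 46L30, 58B34.}

\begin{abstract}
We give a short, self-contained proof of Latr\'emoli\`ere's theorem that a local quantum metametric vanishes between two pointed proper quantum metric spaces exactly when they are fully isometric at the corresponding scale. We construct the graph of the isometry rather than the map itself. This graph is a *-algebra by definition, and one compactness argument shows that its two projections are dense. The same proof gives the coincidence property of the global metametric.
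\end{abstract}

\maketitle
\tableofcontents

Noncommutative metric geometry, which originates with Connes \cite{Connes89} and Rieffel \cite{Rieffel98,Rieffel04}, treats a C*-algebra with a suitable seminorm as a metric space. A basic test for a Gromov-Hausdorff distance between such objects is the \emph{coincidence property}: distance zero should force a *-isomorphism which respects the metric data. For unital C*-algebras, Latr\'emoli\`ere's propinquity passes this test \cite{Lat16,Lat15}. Following his work on locally compact quantum spaces \cite{Lat07,Lat13,Lat14}, he introduced in \cite{Lat25} an analogue of Gromov's pointed convergence \cite{Gromov81}. It is built from local metametrics $\eth_M$, one for each $M\geq 1$, which are assembled into a metametric $\Eth$. The main theorem of that paper, \cite[Theorem 3.6]{Lat25}, is the coincidence property for $\eth_M$. Our purpose is to prove it simply.

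\medskip

The only earlier proof known to us is the original one. It starts from a sequence of tunnels $\A\leftarrow\D_n\rightarrow\B$ whose extents tend to $0$, and adapts the method of target sets from the compact theory. Hausdorff limits of compressed target sets, taken along diagonal subsequences, give maps $\beta_p$ which need not be multiplicative. An auxiliary approximate unit is then built to show that $\beta_p$ converges as $p\to\infty$. Separate arguments, each of which passes through both limits, establish that the resulting map is linear, preserves the Jordan and Lie products, is invertible, and preserves the base state.

\medskip

We consider instead the set $\Gr$ of pairs $(a,b)\in\A\oplus\B$ which are norm limits, along an ultrafilter, of the two images of a sequence $d_n\in\D_n$ bounded in norm and in Lipschitz seminorm. By the Leibniz inequality, $\Gr$ is a *-algebra. The basic estimate for tunnels gives $\|a\|=\|b\|$ on $\Gr$. Hence $\Gr$ is the graph of an isometric *-isomorphism between two subalgebras, and there is nothing to check about sums, products or inverses. What remains is to show that these subalgebras are dense. We do so by proving that the lifts of a Lipschitz element of $\A$, once compressed by the distinguished elements of the tunnels, have a totally bounded image in $\B$. The argument applies to $M=\infty$ as well, and so it also yields the coincidence property of $\Eth$ \cite[Theorem 4.2(3)]{Lat25}.

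\medskip

Several ingredients are borrowed. Our three lemmas are forms of results in \cite{Lat07,Lat25}, as we indicate before each of them. We prove all three, so that we rely only on textbook facts. The device of carrying an element of one topography across the tunnels to the other is taken from the proof of \cite[Lemma 3.15]{Lat25}. Ultrafilter limits are classical in metric geometry \cite{vdDW84}, and Guido and Isola \cite{GI06} used ultraproducts of Lipschitz-bounded sequences to study completeness for compact quantum metric spaces. Recognizing an isomorphism from a subobject of a product is the familiar pattern of Goursat's lemma. Our contribution is to reduce the theorem to the graph $\Gr$ and a single compactness statement, and to shorten the preliminary work.

\section{Pointed Proper Quantum Metric Spaces and their Cutoffs}

We recall the objects of \cite{Lat25}, and then prove the two facts about them which we need. All C*-algebras in this paper are separable.

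\subsection{Quantum Metric Spaces}

\begin{notation}
For a C*-algebra $\A$, we write $\sa{\A}$ for its self-adjoint part, $\St(\A)$ for its state space, and $\QSt(\A)$ for the weak* compact, metrizable set of its positive functionals of norm at most $1$.

By a \emph{Leibniz seminorm} on $\A$ we mean a seminorm $\Lip$ on a dense *-subalgebra $\dom{\Lip}$ with $\Lip(a^\ast)=\Lip(a)$ and $\Lip(ab)\leq\|a\|\Lip(b)+\Lip(a)\|b\|$. In particular,
\begin{equation}\label{Leibniz-eq}
\Lip(xax)\leq\|x\|^2\,\Lip(a)+2\|x\|\,\|a\|\,\Lip(x).
\end{equation}
We put $\domsa{\Lip}\coloneqq\dom{\Lip}\cap\sa{\A}$. For $M\in[1,\infty]$, for $a\in\dom{\Lip}$, and for positive functionals $\varphi,\psi$, we set
\begin{align*}
\|a\|_{\Lip,M}&\coloneqq\max\left\{\tfrac{1}{M}\|a\|,\Lip(a)\right\},\\
\bl_{\Lip,M}(\varphi,\psi)&\coloneqq\sup\left\{|\varphi(a)-\psi(a)| : a\in\domsa{\Lip},\ \|a\|_{\Lip,M}\leq 1\right\}.
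\end{align*}
We omit the index $M$ when $M=1$. Note that $\|\cdot\|_{\Lip,\infty}=\Lip$. Thus $\bl_{\Lip}$ is the Fortet-Mourier distance, and $\mk_{\Lip}\coloneqq\bl_{\Lip,\infty}$ is the Monge-Kantorovich metric.
\end{notation}

\begin{definition}[{\cite[Section 1]{Lat25}}]\label{lcqms-def}
A \emph{separable quantum locally compact metric space} $(\A,\Lip)$ is a C*-algebra with a Leibniz seminorm such that:
\begin{enumerate}
\item the kernel of $\Lip$ is $\CC 1$ if $\A$ is unital, and $\{0\}$ otherwise,
\item $\bl_{\Lip}$ metrizes the weak* topology of $\St(\A)$,
\item $\{a\in\domsa{\Lip}:\Lip(a)\leq 1\}$ is norm closed,
\item for some strictly positive $h\in\A$ and some state $\nu$ with $\nu(h)=1$, the set $\{h(a-\nu(a)1)h : a\in\domsa{\Lip},\ \Lip(a)\leq 1\}$ is bounded.
\end{enumerate}
A \emph{topography} is an Abelian C*-subalgebra $\M\subseteq\A$ which contains a strictly positive element $h\in\dom{\Lip}$ of $\A$ such that the set in (4) is bounded for some state $\nu$ multiplicative on $\M$. A \emph{pin} is a state $\mu$ such that $\{\psi\in\St(\A):\mk_{\Lip}(\psi,\mu)<\infty\}$ is weak* dense in $\St(\A)$.
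\end{definition}

All we shall use about the two boundedness conditions is that they persist when $\Lip$ is increased.

\begin{definition}[{\cite[Definition 1.42]{Lat25}}]\label{pqpms-def}
A \emph{pointed proper quantum metric space} $(\A,\Lip,\M,\mu)$ consists of a space $(\A,\Lip)$ as above, a topography $\M$, and a pin $\mu$ which is a character on $\M$, such that some sequence $(h_n)$ in $\M\cap\domsa{\Lip}$ satisfies $\Lip(h_n)\to 0$, $\mu(h_n)\to 1$ and $\|h_n\|\to 1$.
\end{definition}

Compactness enters through the next lemma, which is one direction of \cite[Theorem 4.1]{Lat07}; see also \cite[Lemma 1.11]{Lat25}. The proof is the Arzel\`a-Ascoli argument of the unital theory \cite{Rieffel98}.

\begin{lemma}\label{compact-lemma}
Let $(\A,\Lip)$ be a separable quantum locally compact metric space. For all $x\in\sa{\A}$ and $R>0$, the set $\{xax : a\in\domsa{\Lip},\ \|a\|_{\Lip}\leq R\}$ is totally bounded.
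\end{lemma}

\begin{proof}
Evaluation embeds $\sa{\A}$ isometrically in $C(\QSt(\A))$, and our set is bounded. By the Arzel\`a-Ascoli theorem, it suffices to prove that it is equicontinuous, that is,
\[
\Delta_n\coloneqq\bl_{\Lip}\big(\varphi_n(x\cdot x),\varphi(x\cdot x)\big)\longrightarrow 0
\quad\text{whenever $\varphi_n\to\varphi$ in $\QSt(\A)$.}
\]
The positive functionals $\varphi_n(x\cdot x)$ and $\varphi(x\cdot x)$ have norms $t_n\coloneqq\varphi_n(x^2)$ and $t\coloneqq\varphi(x^2)$, and $t_n\to t$. If $t=0$, then $\Delta_n\leq t_n\to 0$. If $t>0$, then the states $\psi_n\coloneqq t_n^{-1}\varphi_n(x\cdot x)$, defined for large $n$, converge weak* to the state $\psi\coloneqq t^{-1}\varphi(x\cdot x)$. Hence $\Delta_n\leq t_n\,\bl_{\Lip}(\psi_n,\psi)+|t_n-t|\to 0$.
\end{proof}

\subsection{Cutoffs}

It is convenient to have a name for the elements which stand in for large balls around the base point.

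\begin{definition}\label{cutoff-def}
For $\delta>0$, a \emph{$\delta$-cutoff} of a pointed proper quantum metric space $(\A,\Lip,\M,\mu)$ is an element $s\in\M\cap\domsa{\Lip}$ with
\[
\|s\|<2,\qquad \Lip(s)<\delta,\qquad |1-\mu(s)|<\delta.
\]
\end{definition}

By Definition (\ref{pqpms-def}), there are $\delta$-cutoffs for every $\delta>0$. The following is a version of \cite[Theorem 1.30]{Lat25}. We obtain weak convergence as is done there, and Lemma (\ref{compact-lemma}) then turns it into norm convergence.

\begin{lemma}\label{cutoff-lemma}
Let $(\A,\Lip,\M,\mu)$ be a pointed proper quantum metric space. For all $a\in\sa{\A}$ and $\varepsilon>0$, there exists $\delta\in(0,1]$ such that $\|a-sas\|\leq\varepsilon$ for every $\delta$-cutoff $s$.
\end{lemma}

\begin{proof}
It suffices to show that $s_nas_n\to a$ whenever $s_n$ is a $\frac1n$-cutoff for each $n\geq 1$. Put $y_n\coloneqq 2s_n-s_n^2$. Then $\|y_n\|\leq 8$ and $\Lip(y_n)\leq\frac6n$, and $\mu(y_n)\to 1$ since $\mu$ is a character on $\M$. If $\varphi,\psi$ are states and $\mk_{\Lip}(\psi,\mu)<\infty$, then
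\[
|\varphi(y_n)-\mu(y_n)|\leq 8\,\bl_{\Lip}(\varphi,\psi)+\tfrac6n\,\mk_{\Lip}(\psi,\mu).
\]
As $\mu$ is a pin, we may choose $\psi$ to make $\bl_{\Lip}(\varphi,\psi)$ arbitrarily small. So $\varphi(y_n)\to 1$ for every state $\varphi$, and hence $\varphi(y_n)\to\|\varphi\|$ for every positive functional $\varphi$.

Applying this to $\varphi(a\cdot a)$, we get $\varphi(ay_na)\to\varphi(a^2)$ for every state $\varphi$. Thus $a^2$ is the only possible norm cluster point of the sequence $(ay_na)$. This sequence is totally bounded by Lemma (\ref{compact-lemma}), so it converges to $a^2$. Therefore
\[
\|a-s_na\|^2=\|a^2-ay_na\|\longrightarrow 0,
\]
and $\|a-s_nas_n\|\leq\|a-s_na\|+\|s_n\|\,\|a-as_n\|\leq 3\|a-s_na\|\to 0$.
\end{proof}

\section{Tunnels and the Local Metametrics}

From now on, $\mathbb{A}=(\A,\Lip_{\A},\M_{\A},\mu_{\A})$ and $\mathbb{B}=(\B,\Lip_{\B},\M_{\B},\mu_{\B})$ are two pointed proper quantum metric spaces.

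\subsection{Tunnels}

\begin{definition}[{\cite[Definitions 2.1 and 2.3]{Lat25}}]\label{isometry-def}
Let $M\in[1,\infty)$, and let $(\D,\Lip)$ be a separable quantum locally compact metric space with a topography $\M$. A \emph{topographic quantum $M$-isometry} $\pi:\D\to\A$ is a surjective *-morphism with $\pi(\dom{\Lip})=\dom{\Lip_{\A}}$ and $\pi(\M)\subseteq\M_{\A}$, such that:
\begin{enumerate}
\item $\Lip_{\A}(\pi(d))\leq\Lip(d)$ for all $d\in\domsa{\Lip}$,
\item $\|a\|_{\Lip_{\A},M}=\inf\{\|d\|_{\Lip,M}:d\in\domsa{\Lip},\ \pi(d)=a\}$ for all $a\in\domsa{\Lip_{\A}}$,
\item for all $a\in\M_{\A}\cap\domsa{\Lip_{\A}}$ and $\varepsilon>0$, there is $d\in\M\cap\domsa{\Lip}$ with $\pi(d)=a$, $\|d\|\leq\exp(\varepsilon)\|a\|$ and $\Lip(d)\leq\exp(\varepsilon)\Lip_{\A}(a)$.
\end{enumerate}
\end{definition}

The equality $\pi(d)=a$ in (3) is left implicit in \cite[Definition 2.3]{Lat25}, and is used throughout that paper.

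\begin{definition}[{\cite[Definitions 2.6, 2.15 and 2.23]{Lat25}}]\label{tunnel-def}
Let $M\in[1,\infty)$. An \emph{$M$-tunnel} $\tau=(\D,\Lip,\M,\pi,\rho,e)$ from $\mathbb{A}$ to $\mathbb{B}$ consists of $(\D,\Lip,\M)$ as above, topographic quantum $M$-isometries $\pi:\D\to\A$ and $\rho:\D\to\B$ such that $\mu_{\A}\circ\pi$ is a pin, and an element $e\in\M\cap\domsa{\Lip}$. Its \emph{extent} is the largest of the numbers
\begin{gather*}
\sup_{\varphi\in\QSt(\D)}\ \inf_{\psi\in\QSt(\A)}\bl_{\Lip,M}\big(\varphi(e\cdot e),\psi\circ\pi\big),\qquad
\sup_{\varphi\in\QSt(\D)}\ \inf_{\psi\in\QSt(\B)}\bl_{\Lip,M}\big(\varphi(e\cdot e),\psi\circ\rho\big),\\
\mk_{\Lip}(\mu_{\A}\circ\pi,\mu_{\B}\circ\rho),\qquad 2M\Lip(e),\qquad |1-\mu_{\A}(\pi(e))|,\qquad |1-\mu_{\B}(\rho(e))|.
\end{gather*}
The \emph{local metametric} $\eth_M(\mathbb{A},\mathbb{B})$ is the infimum of the extents of all $M$-tunnels from $\mathbb{A}$ to $\mathbb{B}$.
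\end{definition}

\begin{notation}
We also write $\eth_\infty\coloneqq\sup_{1\leq M<\infty}\eth_M$.
\end{notation}

\subsection{Compression}

The first inequality below is \cite[Lemma 3.2]{Lat25}, with the same proof. The bound on $\|e\|$ is obtained in \cite[Lemma 2.16]{Lat25} by lifting an approximate unit to $\D$. We get it by taking $d=e$ in the first inequality.

\begin{lemma}\label{compression-lemma}
Let $(\D,\Lip,\M,\pi,\rho,e)$ be an $M$-tunnel of extent $\chi\leq 1$. For all $d\in\domsa{\Lip}$,
\begin{equation}\label{norm-eq}
\|ede\|\leq\min\{\|\pi(d)\|,\|\rho(d)\|\}+\chi\|d\|_{\Lip,M}.
\end{equation}
Moreover, $\|e\|^2\leq 1+\chi$, and
\begin{equation}\label{lip-eq}
\Lip(ede)\leq(1+\chi)\big(\Lip(d)+\chi\|d\|_{\Lip,M}\big).
\end{equation}
\end{lemma}

\begin{proof}
For $\varphi\in\St(\D)$ and $\psi\in\QSt(\A)$, we have
\[
|\varphi(ede)|\leq\|\pi(d)\|+\bl_{\Lip,M}\big(\varphi(e\cdot e),\psi\circ\pi\big)\,\|d\|_{\Lip,M}.
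\]
Take the infimum over $\psi$, then the supremum over $\varphi$, and argue likewise with $\rho$. Since $ede$ is self-adjoint, this proves \eqref{norm-eq}.

To bound $\|e\|$, we may assume $\|e\|\geq 1$. Then $\|e\|_{\Lip,M}\leq\|e\|$, so \eqref{norm-eq} with $d=e$ gives $\|e\|^3\leq(1+\chi)\|e\|$. Finally, \eqref{lip-eq} follows from \eqref{Leibniz-eq}, since $\max\{\|e\|,\|e\|^2\}\leq 1+\chi$ and $2\Lip(e)\|d\|\leq\chi\|d\|_{\Lip,M}$.
\end{proof}

\section{The Coincidence Property}

\subsection{Full Isometries}

The word \emph{full} is not defined for $M$-isometries in \cite{Lat25}. The next definition lists the properties of the isomorphism which the proof of \cite[Theorem 3.6]{Lat25} establishes. Example (\ref{sharp-ex}) will show that for finite $M$, one cannot also require the seminorms to agree outside of the topographies.

\begin{definition}\label{full-def}
Let $M\in[1,\infty]$. A \emph{full topographic quantum $M$-isometry} from $\mathbb{A}$ to $\mathbb{B}$ is a *-isomorphism $\theta:\A\to\B$ such that:
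\begin{enumerate}
\item $\theta$ maps $\domsa{\Lip_{\A}}$ onto $\domsa{\Lip_{\B}}$, and $\|\theta(a)\|_{\Lip_{\B},M}=\|a\|_{\Lip_{\A},M}$ for all $a\in\domsa{\Lip_{\A}}$,
\item $\theta$ maps $\M_{\A}\cap\domsa{\Lip_{\A}}$ onto $\M_{\B}\cap\domsa{\Lip_{\B}}$, and $\Lip_{\B}(\theta(a))=\Lip_{\A}(a)$ for all $a\in\M_{\A}\cap\domsa{\Lip_{\A}}$.
\end{enumerate}
\end{definition}

When the Lipschitz elements of each topography are dense in it, as is understood in \cite[Remark 1.41]{Lat25}, condition (2) gives $\theta(\M_{\A})=\M_{\B}$. Our proof does not need this density.

\subsection{The Graph of the Isometry}

For finite $M$, the following is \cite[Theorem 3.6]{Lat25}.

\begin{theorem}\label{main-thm}
Let $M\in[1,\infty]$, and let $\mathbb{A}$ and $\mathbb{B}$ be pointed proper quantum metric spaces. Then $\eth_M(\mathbb{A},\mathbb{B})=0$ if, and only if, there exists a full topographic quantum $M$-isometry $\theta$ from $\mathbb{A}$ to $\mathbb{B}$ with $\mu_{\B}\circ\theta=\mu_{\A}$.
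\end{theorem}

\begin{proof}
Assume that $\eth_M(\mathbb{A},\mathbb{B})=0$. For $n\geq 1$, put $M_n\coloneqq M$ if $M$ is finite, and $M_n\coloneqq n$ otherwise. Choose an $M_n$-tunnel $(\D_n,\Lip_n,\M_n,\pi_n,\rho_n,e_n)$ from $\mathbb{A}$ to $\mathbb{B}$ whose extent $\chi_n$ satisfies $M_n\chi_n\leq\frac1n$. By Lemma (\ref{compression-lemma}) we have $\|e_n\|^2\leq 2$, so $\pi_n(e_n)$ and $\rho_n(e_n)$ are $\delta$-cutoffs as soon as $\chi_n<\delta$. By Lemma (\ref{cutoff-lemma}), for all $a\in\sa{\A}$ and $b\in\sa{\B}$,
\begin{equation}\label{unit-eq}
\pi_n(e_n)\,a\,\pi_n(e_n)\longrightarrow a
\quad\text{and}\quad
\rho_n(e_n)\,b\,\rho_n(e_n)\longrightarrow b.
\end{equation}

Fix a free ultrafilter $\omega$ on $\N$. Let $\Gr$ be the set of all $(a,b)\in\A\oplus\B$ for which there are $d_n\in\dom{\Lip_n}$ with
\begin{equation}\label{graph-eq}
\sup_n\|d_n\|_{\Lip_n}<\infty,\qquad
\lim_{n\to\omega}\pi_n(d_n)=a,\qquad
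\lim_{n\to\omega}\rho_n(d_n)=b,
\end{equation}
where the limits are in norm. By the Leibniz inequality, the sequences which satisfy the first condition form a *-algebra. Hence $\Gr$ is a *-subalgebra of $\A\oplus\B$. Note that $\mathbb{A}$ and $\mathbb{B}$ play symmetric roles in its definition.

\begin{step}\label{isometric-step}
\emph{If $(a,b)\in\Gr$, then $\|a\|=\|b\|$ and $\mu_{\A}(a)=\mu_{\B}(b)$.}
\end{step}

We may assume that $(a,b)$ is self-adjoint, by passing to $(a^\ast a,b^\ast b)$ for the first claim, and to real and imaginary parts for the second. Replacing $d_n$ in \eqref{graph-eq} by its real part, we may then take $d_n$ self-adjoint. By \eqref{unit-eq} and \eqref{norm-eq},
\[
\|b\|=\lim_{n\to\omega}\|\rho_n(e_nd_ne_n)\|
\leq\lim_{n\to\omega}\big(\|\pi_n(d_n)\|+\chi_n\|d_n\|_{\Lip_n}\big)=\|a\|,
\]
and $\|a\|\leq\|b\|$ by symmetry. The second claim follows from the inequality $|\mu_{\A}(\pi_n(d_n))-\mu_{\B}(\rho_n(d_n))|\leq\chi_n\Lip_n(d_n)$.

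\begin{step}\label{dense-step}
\emph{Let $a\in\domsa{\Lip_{\A}}$, and let $d_n\in\domsa{\Lip_n}$ satisfy $\pi_n(d_n)=a$ and $l\coloneqq\sup_n\|d_n\|_{\Lip_n,M_n}<\infty$. Then $b_n\coloneqq\rho_n(e_nd_ne_n)$ converges along $\omega$ to some $b\in\domsa{\Lip_{\B}}$. Moreover, $(a,b)\in\Gr$ and $\Lip_{\B}(b)\leq\limsup_n\Lip_n(d_n)$.}
\end{step}

By \eqref{norm-eq} and \eqref{lip-eq},
\begin{equation}\label{bounded-eq}
\sup_n\|e_nd_ne_n\|_{\Lip_n}<\infty
\quad\text{and}\quad
\limsup_n\Lip_n(e_nd_ne_n)\leq\limsup_n\Lip_n(d_n).
\end{equation}

We claim that $\{b_n:n\geq 1\}$ is totally bounded. Let $\varepsilon>0$, and let $\delta\leq 1$ be given by Lemma (\ref{cutoff-lemma}) for $a$ and $\varepsilon$. Fix one $\delta$-cutoff $u$ of $\mathbb{B}$. By item (3) of Definition (\ref{isometry-def}), there are $k_n\in\M_n\cap\domsa{\Lip_n}$ with $\rho_n(k_n)=u$, $\|k_n\|<2$ and $\Lip_n(k_n)<\delta$. Put $s_n\coloneqq\pi_n(k_n)$. Since $|\mu_{\A}(s_n)-\mu_{\B}(u)|\leq\chi_n\to 0$, the element $s_n$ is a $\delta$-cutoff of $\mathbb{A}$ for all large $n$, and then $\|a-s_nas_n\|\leq\varepsilon$.

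Let $r_n\coloneqq d_n-k_nd_nk_n$. As $\|d_n\|\leq M_nl$ and $\Lip_n(d_n)\leq l$, we have $\|r_n\|\leq 5M_nl$ and, by \eqref{Leibniz-eq}, $\Lip_n(r_n)\leq 5l+4M_nl$. Thus $\|r_n\|_{\Lip_n,M_n}\leq 9M_nl$. The elements $e_n$ and $k_n$ of $\M_n$ commute, so \eqref{norm-eq} gives, for all large $n$,
\[
\|b_n-ub_nu\|=\|\rho_n(e_nr_ne_n)\|\leq\|a-s_nas_n\|+9lM_n\chi_n\leq 2\varepsilon.
\]
Now $\sup_n\|b_n\|_{\Lip_{\B}}<\infty$ by \eqref{bounded-eq}, so $\{ub_nu:n\geq 1\}$ is totally bounded by Lemma (\ref{compact-lemma}). All but finitely many $b_n$ lie within $2\varepsilon$ of this set, and $\varepsilon$ is arbitrary, so our claim holds.

Consequently, $b\coloneqq\lim_{n\to\omega}b_n$ exists. Since $\pi_n(e_nd_ne_n)\to a$ by \eqref{unit-eq}, the sequence $(e_nd_ne_n)$ shows that $(a,b)\in\Gr$. The remaining assertions about $b$ follow from \eqref{bounded-eq}, as the set $\{x\in\domsa{\Lip_{\B}}:\Lip_{\B}(x)\leq t\}$ is closed for every $t>0$.

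\begin{step}
\emph{The closure of $\Gr$ is the graph of the required isometry.}
\end{step}

By item (2) of Definition (\ref{isometry-def}), each $a\in\domsa{\Lip_{\A}}$ has self-adjoint lifts $d_n$ with $\|d_n\|_{\Lip_n,M_n}\leq\|a\|_{\Lip_{\A},M_n}+\frac1n$. Step \ref{dense-step} then provides $b\in\domsa{\Lip_{\B}}$ with $(a,b)\in\Gr$ and $\Lip_{\B}(b)\leq\|a\|_{\Lip_{\A},M}$. In particular, the projection of $\Gr$ to $\A$ is dense, and by symmetry so is its projection to $\B$. By Step \ref{isometric-step}, the *-algebra $\Gr$ is the graph of an isometric *-isomorphism between these two projections. This map extends to a *-isomorphism $\theta:\A\to\B$ with $\mu_{\B}\circ\theta=\mu_{\A}$, and we have just seen that
\[
\theta(a)\in\domsa{\Lip_{\B}}\quad\text{and}\quad\|\theta(a)\|_{\Lip_{\B},M}\leq\|a\|_{\Lip_{\A},M}.
\]

If moreover $a\in\M_{\A}$, apply Step \ref{dense-step} instead to the lifts $d_n\in\M_n$ given by item (3) of Definition (\ref{isometry-def}) with $\varepsilon=\frac1n$. The limit $b$ is again $\theta(a)$, since $(a,b)\in\Gr$. Each $b_n$ now lies in $\M_{\B}$, so
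\[
\theta(a)\in\M_{\B}\quad\text{and}\quad\Lip_{\B}(\theta(a))\leq\Lip_{\A}(a).
\]
By symmetry, $\theta^{-1}$ has the properties in the last two displays as well. So $\theta$ is a full topographic quantum $M$-isometry.

\begin{step}
\emph{The converse holds.}
\end{step}

Let $\theta$ be as in the statement. A full $\infty$-isometry is a full $M$-isometry for every finite $M$, so we may assume that $M$ is finite. Put
\[
\Lip\coloneqq\max\{\Lip_{\A},\Lip_{\B}\circ\theta\}\ \text{ on $\dom{\Lip_{\A}}$},
\qquad \M\coloneqq\M_{\A}\cap\theta^{-1}(\M_{\B}).
\]
Then $\Lip$ is a Leibniz seminorm which satisfies (1) and (3) of Definition (\ref{lcqms-def}). On self-adjoint elements, $\|\cdot\|_{\Lip,M}=\|\cdot\|_{\Lip_{\A},M}=\|\theta(\cdot)\|_{\Lip_{\B},M}$. Taking the maximum with the C*-norm gives $\|\cdot\|_{\Lip}=\|\cdot\|_{\Lip_{\A}}$ there, so $\bl_{\Lip}=\bl_{\Lip_{\A}}$. The algebra $\M$ contains $\M_{\A}\cap\domsa{\Lip_{\A}}$, and on this set $\Lip=\Lip_{\A}=\Lip_{\B}\circ\theta$. Since $\Lip\geq\Lip_{\A}$, the boundedness conditions persist and $\mu_{\A}$ remains a pin.

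It follows that $(\A,\Lip,\M,\mathrm{id},\theta,e)$ is an $M$-tunnel for every $e\in\M_{\A}\cap\domsa{\Lip_{\A}}$. If $\|e\|\leq 1$, then $\varphi(e\cdot e)\in\QSt(\A)$ for all $\varphi\in\QSt(\A)$, so the extent of this tunnel is $\max\{2M\Lip_{\A}(e),|1-\mu_{\A}(e)|\}$. This tends to $0$ for $e=h_n/\|h_n\|$, with $(h_n)$ as in Definition (\ref{pqpms-def}).
\end{proof}

One might instead call an $M$-isometry full when both it and its inverse satisfy Definition (\ref{isometry-def}). By item (1) there, this would force $\Lip_{\B}\circ\theta=\Lip_{\A}$ on all of $\domsa{\Lip_{\A}}$, and the inequality $\Lip_{\B}\circ\theta\leq\Lip_{\A}$ is indeed stated in passing in the proof of \cite[Theorem 3.6]{Lat25}. For finite $M$ it can fail. The reason is the one given at the start of \cite[Section 4]{Lat25}: a local metametric only detects a truncation of the metric.

\begin{example}\label{sharp-ex}
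Let $M$ be finite. For $r\geq 2M$, let $\mathbb{A}_r\coloneqq(\CC^2,\Lip_r,\CC 1,\mu)$, where $\Lip_r(x,y)\coloneqq|x-y|/r$ and $\mu(x,y)\coloneqq x$. Then $\|\cdot\|_{\Lip_r,M}=\frac1M\|\cdot\|$ for all such $r$. Hence $(\CC^2,\Lip_{2M},\CC 1,\mathrm{id},\mathrm{id},1)$ is an $M$-tunnel of extent $0$ from $\mathbb{A}_{3M}$ to $\mathbb{A}_{2M}$. Yet both automorphisms $\theta$ of $\CC^2$ satisfy $\Lip_{2M}\circ\theta=\frac32\Lip_{3M}$.
\end{example}

\section{The Global Metametric}

The seminorms themselves are recovered when all scales are used together. Write $\qdiam(\mathbb{A})\in[0,\infty]$ for the diameter of $(\St(\A),\mk_{\Lip_{\A}})$.

\begin{definition}[{\cite[Definition 4.1]{Lat25}}]
The \emph{quantum metametric} $\Eth(\mathbb{A},\mathbb{B})$ is the larger of
\[
\inf\Big\{\varepsilon>0:\sup_{1\leq r\leq 1/\varepsilon}\eth_r(\mathbb{A},\mathbb{B})<\varepsilon\Big\}
\]
and $\left|\exp(-\qdiam(\mathbb{A}))-\exp(-\qdiam(\mathbb{B}))\right|$.
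\end{definition}

The coincidence property of $\Eth$ \cite[Theorem 4.2(3)]{Lat25} now requires no further limiting argument.

\begin{corollary}
We have $\Eth(\mathbb{A},\mathbb{B})=0$ if, and only if, there exists a *-isomorphism $\theta:\A\to\B$ with $\mu_{\B}\circ\theta=\mu_{\A}$, which maps $\domsa{\Lip_{\A}}$ onto $\domsa{\Lip_{\B}}$ and $\M_{\A}\cap\domsa{\Lip_{\A}}$ onto $\M_{\B}\cap\domsa{\Lip_{\B}}$, and which satisfies $\Lip_{\B}\circ\theta=\Lip_{\A}$ on $\domsa{\Lip_{\A}}$.
\end{corollary}

\begin{proof}
The first quantity in the definition of $\Eth$ vanishes exactly when $\eth_r(\mathbb{A},\mathbb{B})=0$ for every finite $r\geq 1$, that is, when $\eth_\infty(\mathbb{A},\mathbb{B})=0$. By Theorem (\ref{main-thm}) with $M=\infty$, this is equivalent to the existence of $\theta$. Such a map induces an isometry between the state spaces for their Monge-Kantorovich metrics, so the second quantity then vanishes too.
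\end{proof}

\end{document}
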